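\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hspace*{\fill}$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The exact information-disturbance frontier for every unitarily invariant ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine how much mutual information a measurement can extract from an unknown state of a $d$-level system for a given loss of fidelity. The result holds in every dimension and for every unitarily invariant ensemble, pure or mixed, and it identifies all the optimal measurements. For $d\ge3$ the frontier consists of one straight segment followed by one strictly curved arc. It is attained with at most $d+1$ outcomes, and weak measurements never attain it. For the uniform pure-state ensemble this solves the optimization problem left open by Barnum, and proves a description that Terashima obtained numerically for $d\le8$. I also show that collective measurements on independent systems cannot improve the tradeoff. For the uniform ensemble the frontier approaches a straight line as $d$ grows, with maximal deviation asymptotic to $(1-\gamma)^2/(\gamma d)$, where $\gamma$ is Euler's constant.
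\end{abstract}

\maketitle

\section{Introduction}

A classical record can be read without being altered. A quantum system prepared in one of many nonorthogonal states cannot be: whoever learns something about the preparation leaves a mark on the system. Quantum cryptography rests on this, and so it is natural to ask for the exact rate of exchange between what is learned and what is damaged \cite{FuchsPeres}. In this paper I find that rate whenever the prior distribution singles out no direction in Hilbert space.

Barnum \cite{Barnum} posed the problem for the uniform ensemble of pure states, with mutual information on one axis and average infidelity on the other. He proved that square-root dynamics is a least disturbing way to perform any given measurement, and that the overall operation may be taken to be depolarizing. This reduced the frontier to a family of accessible information problems, which he left unsolved. Ohst, Schl\"osser and Uola \cite{Ohst} have recently treated the least disturbance of a given measurement for general pure-state ensembles. The step that remains is the optimization over measurements.

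Banaszek carried out that step for a qubit \cite{BanaszekQubit}. He also did so in every dimension with estimation fidelity in place of mutual information \cite{BanaszekPRL}. His optimal effects have one large eigenvalue and $d-1$ equal smaller ones, and I will call such effects \emph{spiked}. The closest work to the present paper is Terashima's \cite{Terashima1,Terashima2,Terashima3}, which concerns the uniform pure-state ensemble. By a grid search for $d\le8$, supported by first-order optimality conditions, he found that spiked effects also maximize the Shannon information of a single outcome at fixed fidelity. He showed that for $d\ge3$ their curve has a dent near zero disturbance, and he obtained the frontier by bridging the dent with a tangent line. He noted the difficulty of proving that this boundary is the true one \cite[Sec.~3]{Terashima2}. I know of no earlier proof for any $d\ge3$, and of no determination of the frontier for general invariant ensembles of mixed states.

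Theorem~\ref{main} supplies both. Its proof has two main parts. First, spiked effects are the unique maximizers of information at fixed disturbance, \emph{simultaneously for all invariant ensembles} and for a class of divergences that includes Shannon's (Theorem~\ref{spike}). Second, their curve has exactly one inflection point when $d\ge3$, again whatever the ensemble (Theorem~\ref{shape}). Neither part uses an explicit formula for the information. Both come from integration by parts on the unitary group, together with the positivity of the unknown state. I then turn to large dimensions, collective measurements, and other measures of disturbance.

\section{Measurements, operations, and invariant ensembles}

Throughout, $d\ge2$, $n:=d-1$, and logarithms are natural. An \emph{invariant ensemble} is a random $d\times d$ density matrix $\sigma$ such that $U\sigma U^\dagger$ has the same law as $\sigma$ for every unitary $U$. I exclude the trivial case in which $\sigma=\id/d$ almost surely. The distribution of the spectrum is otherwise arbitrary. Examples are the uniform ensemble of pure states, its depolarized versions, the Hilbert-Schmidt and Bures ensembles, and one subsystem of a uniformly random bipartite pure state. In every case $\E\sigma=\id/d$.

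A measurement procedure is an instrument, with an arbitrary measurable set of outcomes $\omega$. Let $\mu$ be the law of the outcome when the input is $\id/d$. The Choi matrix of the instrument is a positive matrix-valued measure, so it has a density with respect to its trace, which is proportional to $\mu$. We may therefore write the instrument as $\mu(d\omega)\ca_\omega$, where
\begin{equation}
\ca_\omega(\rho)=\sum_iK_{\omega i}\rho K_{\omega i}^\dagger,\qquad
F_\omega:=\sum_iK_{\omega i}^\dagger K_{\omega i},\qquad
\tr F_\omega=d,\qquad \int F_\omega\,d\mu=\id .
\end{equation}
Accordingly, an \emph{effect} will mean a positive operator normalized to have trace $d$. The overall operation is $\ca:=\int\ca_\omega\,d\mu$. An outcome has \emph{square-root dynamics} if $\ca_\omega(\rho)=F_\omega^{1/2}\rho F_\omega^{1/2}$.

Invariance will be used through the following device. Let $M$ be a bounded random Hermitian matrix whose law is invariant under unitary conjugation, and let $f$ be continuously differentiable near its support. For anti-Hermitian $\Omega$, let $L_\Omega f$ be the derivative of $f(e^{u\Omega}Me^{-u\Omega})$ at $u=0$. Then $\E L_\Omega f=0$. Extend $L_\Omega$ complex-linearly to all matrices $\Omega$. It still has mean zero and obeys the product and chain rules. For $\Omega=\ket i\!\bra j$ we write $L_{ij}$, so that
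\begin{equation}\label{ibp}
\E\,L_{ij}f=0,\qquad L_{ij}M_{kl}=\delta_{ki}M_{jl}-M_{ki}\delta_{jl}.
\end{equation}

\section{Disturbance, information, and the frontier}

The entanglement fidelity of a state $\rho$ under an operation with Kraus operators $K_i$ is $F_e(\rho,\ca)=\sum_i|\tr K_i\rho|^2$ \cite{Schumacher}. For pure $\rho$ it is the ordinary fidelity of output to input. The disturbance to the ensemble is $D:=1-\E F_e(\sigma,\ca)$, which is Barnum's measure when the states are pure. It is convenient to work with the normalized quantity
\begin{equation}
\eps(\ca):=\frac{d}{d-1}\bigl(1-F_e(\id/d,\ca)\bigr).
\end{equation}
Averaging $\ca$ over unitary conjugations changes neither $D$ nor $\eps$, and produces a depolarizing operation $\mathcal D_p(\rho)=(1-p)\rho+p\,\id/d$ \cite{Horodecki}. Since $F_e(\rho,\mathcal D_p)=1-p+p\tr\rho^2/d$, we get
\begin{equation}\label{dictionary}
p=\frac{d}{d+1}\,\eps,\qquad D=\frac{d-\E\tr\sigma^2}{d+1}\,\eps .
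\end{equation}
Thus $D$ is a fixed multiple of $\eps$. For pure states, $D=\eps(d-1)/(d+1)$.

Given $\sigma$, the outcome has density $\tr F_\omega\sigma$ with respect to its marginal law $\mu$. The mutual information between state and outcome is therefore
\begin{equation}\label{info}
\ci=\int G(F_\omega)\,d\mu,\qquad G(F):=\E\,\varphi(\tr F\sigma),\qquad \varphi(y)=y\ln y .
\end{equation}

To each effect assign the number
\begin{equation}
\eps(F):=\frac{d^2-(\tr F^{1/2})^2}{d(d-1)}\in[0,1].
\end{equation}
The inequality in the next lemma is known \cite{Barnum,BanaszekPRL,Ohst}. I include a proof because we need the case of equality.

\begin{lemma}\label{sqrt}
Every instrument satisfies $\eps(\ca)\ge\int\eps(F_\omega)\,d\mu$, with equality if and only if almost every outcome has square-root dynamics.
\end{lemma}

\noindent\emph{Proof:}
Fix $\omega$ and use a basis in which $F_\omega=\operatorname{diag}(t_j^2)$, $t_j\ge0$. The vector $v_j:=(\bra jK_{\omega i}\ket j)_i$ has norm at most $t_j$. Hence
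\[
\sum_i|\tr K_{\omega i}|^2=\Bigl\|\sum_jv_j\Bigr\|^2\le\Bigl(\sum_jt_j\Bigr)^2 .
\]
Equality holds exactly when the off-diagonal entries of all the $K_{\omega i}$ vanish and $v_j=t_jv$ for a common unit vector $v$. This says that every $K_{\omega i}$ is a multiple of $F_\omega^{1/2}$. Now integrate over $\omega$. \QED

For a unit vector $\phi$ and $1\le s\le\infty$, define the \emph{spiked effect}
\begin{equation}\label{spiked}
F_{s,\phi}:=a\proj\phi+b\,(\id-\proj\phi),\qquad
a=\frac{ds^2}{s^2+n},\quad b=\frac{d}{s^2+n}.
\end{equation}
It runs from $\id$ at $s=1$ to $d\proj\phi$ at $s=\infty$. With $X:=\sigma_{11}$, its disturbance and information are
\begin{equation}\label{curve}
\eps=\frac{(\sqrt a-\sqrt b)^2}{d}=\frac{(s-1)^2}{s^2+n},\qquad
J(\eps):=\E\,\varphi\bigl(aX+b(1-X)\bigr).
\end{equation}
As $\eps$ increases strictly from $0$ to $1$ with $s$, this defines a continuous function $J$ on $[0,1]$, with $J(0)=0$. Here is the main result.

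\begin{theorem}\label{main}
Fix any invariant ensemble.

(i) If $d\ge3$, the equation $\eps J'(\eps)=J(\eps)$ has exactly one solution $\eps_*$ in $(0,1)$, and the corresponding parameter satisfies $s_*^2>d-1$. If $d=2$, $J$ is strictly concave, and we put $\eps_*=0$.

(ii) Every instrument satisfies $\ci\le\hat J(\eps(\ca))$, where $\hat J$ is the concave nondecreasing function
\begin{equation}\label{frontier}
\hat J(\eps):=
\begin{cases}
\eps\,J'(\eps_*), & 0\le\eps\le\eps_*,\\
J(\eps), & \eps_*\le\eps\le1,\\
J(1), & \eps\ge1 .
\end{cases}
\end{equation}

(iii) For each $\eps\in[0,1]$ the bound is attained with at most $d+1$ outcomes. An instrument with $\eps(\ca)=\eps\le1$ attains it if and only if almost every outcome has square-root dynamics and a spiked effect, with $\eps(F_\omega)=\eps$ when $\eps>\eps_*$, and $\eps(F_\omega)\in\{0,\eps_*\}$ when $\eps\le\eps_*$.
\end{theorem}

For $d\ge3$, then, the effect of an informative outcome of an optimal measurement has eigenvalue ratio greater than $d-1$, however small the permitted disturbance. A cautious observer should measure strongly but rarely. The proof occupies the next two sections.

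\section{Maximally informative effects with a given disturbance}

In this section $\varphi$ may be any \emph{admissible} function. By this I mean that it is continuous on $[0,\infty)$, three times continuously differentiable on $(0,\infty)$, and satisfies
\begin{equation}\label{admissible}
\varphi''(y)>0,\qquad |y\,\varphi'''(y)|\le\sqrt2\,\varphi''(y)\qquad(y>0).
\end{equation}
Examples are $y\ln y$, $(y-1)^2$, and $(y^\alpha-1)/(\alpha-1)$ for $|\alpha-2|\le\sqrt2$, $\alpha\ne1$.

\begin{theorem}\label{spike}
For every invariant ensemble and every admissible $\varphi$, the maximizers of $G(F)=\E\varphi(\tr F\sigma)$ among effects with a given value of $\tr F^{1/2}$ are exactly the spiked effects with that value.
\end{theorem}

We will vary three eigenvalues of $F^{1/2}$ while fixing their sum and their sum of squares. This variation is familiar from the theory of symmetric inequalities \cite{Cirtoaje,NeubauerWatkins}. The work lies in determining the sign of the derivative of $G$, which is not a sum of functions of single eigenvalues.

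\begin{lemma}\label{three}
Let $\tau$ be a positive semidefinite $3\times3$ matrix that is not a multiple of the identity. Let $M=U\tau U^\dagger$ with $U$ Haar distributed in $U(3)$, and let $R\ge0$. For $t_1>t_2>t_3>0$ put $\lambda_i=t_i^2$ and
\[
Y=R+\sum_{i=1}^3\lambda_iM_{ii},\qquad g=\E\,\varphi(Y).
\]
Regard $g$ as a function of the elementary symmetric polynomials $e_1,e_2,e_3$ of $t_1,t_2,t_3$. Then $\partial g/\partial e_3>0$.
\end{lemma}

\noindent\emph{Proof of Lemma:}
Since $Y\ge\lambda_3\tr\tau>0$, we may differentiate freely. Define
\[
g_i:=\frac{\partial g}{\partial\lambda_i}=\E\,\varphi'(Y)M_{ii},\qquad
H_{ij}:=\E\,\varphi''(Y)|M_{ij}|^2,
\]
\[
B:=-\E\,\varphi'''(Y)\operatorname{Re}(M_{12}M_{23}M_{31}).
\]
For $i\ne j$ we have $H_{ij}>0$, because $\tau$ is not a multiple of the identity.

Let $\{i,j,k\}=\{1,2,3\}$. By (\ref{ibp}),
\[
L_{ij}Y=(\lambda_i-\lambda_j)M_{ji},\quad
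L_{ij}M_{ij}=M_{jj}-M_{ii},\quad
L_{ij}(M_{ik}M_{kj})=|M_{jk}|^2-|M_{ik}|^2 .
\]
Apply $\E L_{ij}f=0$ to $f=\varphi'(Y)M_{ij}$ and to $f=\varphi''(Y)M_{ik}M_{kj}$, and take real parts. This gives
\begin{equation}
g_i-g_j=(\lambda_i-\lambda_j)H_{ij},\qquad
H_{jk}-H_{ik}=(\lambda_i-\lambda_j)B .
\end{equation}
The second identity shows that there is a number $A$ with
\begin{equation}\label{affine}
H_{ij}=A+B\lambda_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
With $T:=\lambda_1+\lambda_2+\lambda_3$, the first identity then shows that $g_i=C+(A+BT)\lambda_i-B\lambda_i^2$, where $C$ does not depend on $i$.

The $t_i$ are the roots of $P(x)=x^3-e_1x^2+e_2x-e_3$, so $\partial t_i/\partial e_3=1/P'(t_i)$. The divided difference $\sum_it_i^l/P'(t_i)$ equals $0$ for $l=1$, $e_1$ for $l=3$, and $e_1^3-2e_1e_2+e_3=e_1T+e_3$ for $l=5$. Consequently
\begin{equation}\label{derivative}
\frac{\partial g}{\partial e_3}=\sum_i\frac{2t_ig_i}{P'(t_i)}=2(e_1A-e_3B).
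\end{equation}

If $B\le0$, then $A=H_{23}-B\lambda_1>0$ and we are done. Let $B>0$. Positivity of $M$ gives
\[
Y\ge\lambda_1M_{11}+\lambda_2M_{22}\ge2t_1t_2|M_{12}| .
\]
By (\ref{admissible}) and the Schwarz inequality,
\begin{equation}\label{schwarz}
B\le\frac{\sqrt2}{2t_1t_2}\,\E\,\varphi''(Y)|M_{23}||M_{13}|
\le\sqrt{\frac{H_{23}H_{13}}{2\lambda_1\lambda_2}} .
\end{equation}
Suppose that (\ref{derivative}) were not positive, so that $A\le\kappa B$ with $\kappa:=e_3/e_1$. By (\ref{affine}), $0<H_{23}\le B(\lambda_1+\kappa)$ and $0<H_{13}\le B(\lambda_2+\kappa)$. Then (\ref{schwarz}) would give
\begin{equation}\label{contra}
(1+\kappa/\lambda_1)(1+\kappa/\lambda_2)\ge2 .
\end{equation}
But $\kappa=t_1t_2t_3/(t_1+t_2+t_3)$ increases with $t_3$, and $t_3<t_2$. So $\kappa<\lambda_2/(1+2u)$, where $u:=t_2/t_1<1$. The left side of (\ref{contra}) is therefore less than
\[
\Bigl(1+\frac{u^2}{1+2u}\Bigr)\Bigl(1+\frac1{1+2u}\Bigr)
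=2\,\frac{1+3u+3u^2+u^3}{1+4u+4u^2}<2,
\]
a contradiction. \QED

\medskip
\noindent\emph{Proof of Theorem \ref{spike}:}
For $d=2$ every effect is spiked, so let $d\ge3$. By invariance, $G$ is a continuous symmetric function of the eigenvalues of $F$. A maximizer exists by compactness, and we take it to be $\operatorname{diag}(t_i^2)$ with $t_i\ge0$. If it is not spiked, we can label the eigenvalues so that $t_1\ge t_2>t_3\ge0$.

For small $h>0$, the equation $(x-t_1)(x-t_2)(x-t_3)=h$ has two distinct roots in $(t_3,t_2)$ and one above $t_1$. These roots have the same $e_1$ and $e_2$ as $(t_1,t_2,t_3)$, have $e_3$ larger by $h$, and tend to $(t_1,t_2,t_3)$ as $h\to0$. Substituting them for $t_1,t_2,t_3$ preserves both $\tr F$ and $\tr F^{1/2}$.

The law of $\sigma$ is unchanged if we conjugate it by an independent Haar unitary acting on the first three coordinates. Hence $G$ is the average over $\sigma$ of the function $g$ of Lemma~\ref{three}, with $\tau$ the upper left $3\times3$ block of $\sigma$ and $R=\sum_{i>3}t_i^2\sigma_{ii}$. When $\tau$ is a multiple of the identity, $g$ does not depend on $h$. Otherwise $g$ is continuous at $h=0$ and strictly increasing, by the lemma.

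The second case has positive probability. If it did not, then $\sigma_{11}=\sigma_{22}$ would hold almost surely in every basis of a countable dense set, forcing $\sigma=\id/d$. So $G$ increases strictly with $h$, contrary to maximality. Thus every maximizer is spiked. Finally, spiked effects with the same $\tr F^{1/2}$ are unitarily equivalent, so all of them are maximizers. \QED

Convexity of $\varphi$ alone would not suffice. Take $\varphi(y)=|y-1|$, the uniform pure-state ensemble with $d=4$, and $F=\id+\eta H$. Both $H=\operatorname{diag}(3,-1,-1,-1)$ and $H=\sqrt3\operatorname{diag}(1,1,-1,-1)$ give $\eps(F)=\eta^2+O(\eta^3)$. Since $\sigma_{11}$ has density $3(1-x)^2$ and $\sigma_{11}+\sigma_{22}$ has density $6x(1-x)$, the first gives $G=81\eta/128$ and the second gives the larger value $3\sqrt3\,\eta/8$. So for total variation, weak spiked effects are not optimal.

\section{The shape of the frontier}

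We return to $\varphi(y)=y\ln y$.

\begin{theorem}\label{shape}
For every invariant ensemble, $J$ is continuously differentiable on $[0,1]$, with $J'>0$ on $[0,1)$ and $J'(1)=0$. If $d=2$, $J'$ is strictly decreasing. If $d\ge3$, there is a finite $s_0>\sqrt n$ such that $J'$ is strictly increasing for $s\le s_0$ and strictly decreasing for $s\ge s_0$.
\end{theorem}

Write $\sigma$ in block form,
\[
\sigma=\begin{pmatrix}X&v^\dagger\\ v&\sigma'\end{pmatrix},\qquad W:=v^\dagger v .
\]
Positivity gives $W\le X(1-X)$, and $\E W>0$ because the ensemble is not trivial. For $r\ge1$ define
\begin{equation}
Z:=1+(r-1)X,\qquad V:=\frac{rX}{Z},\qquad
\Gamma(r):=\E\,\frac WZ,\qquad m(r):=-\frac{r\Gamma'(r)}{\Gamma(r)} .
\end{equation}
The slope of $J$ will turn out to be an elementary factor times $\Gamma(s^2)$. The following lemma controls $\Gamma$. Its proof uses an identity of Stein's type \cite{Stein}.

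\begin{lemma}\label{logconcave}
The function $m$ is strictly increasing on $[1,\infty)$, and $m(r)\le2r/(d+2r)$.
\end{lemma}

\noindent\emph{Proof of Lemma:}
On the event $W>0$, where $0<X<1$, define
\[
\theta:=\frac{W}{X(1-X)},\qquad \zeta:=\frac{v^\dagger\sigma'v}{W(1-X)} .
\]
Positivity of the Schur complement gives $\sigma'\ge vv^\dagger/X$. Also $\sigma'\le(\tr\sigma')\id=(1-X)\id$. Hence
\begin{equation}\label{triangle}
0\le\theta\le\zeta\le1 .
\end{equation}
For $j\ge2$, equation (\ref{ibp}) gives
\[
L_{1j}X=\sigma_{j1},\qquad L_{1j}\sigma_{1j}=\sigma_{jj}-X,\qquad
L_{1j}W=(\sigma'v)_j-X\sigma_{j1}.
\]
Sum the relations $\E L_{1j}[\sigma_{1j}Wf(X)]=0$ over $j\ge2$. For every continuously differentiable $f$ on $[0,1]$ we obtain
\begin{equation}\label{stein}
\E\,W\Bigl[\bigl((d+1)X-1-\zeta(1-X)\bigr)f(X)-\theta X(1-X)f'(X)\Bigr]=0,
\end{equation}
where the integrand is zero when $W=0$.

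Write $\langle f\rangle_r:=\E[Wf/Z]/\Gamma(r)$, so that $m(r)=\langle V\rangle_r$. Taking $f=1$ in (\ref{stein}) and using $\zeta\le1$ gives $\langle X\rangle_1\le2/(d+2)$. For $r>1$, the Schwarz and Jensen inequalities give
\[
\langle Z^{-1}\rangle_r=\frac{\E[WZ^{-2}]}{\E[WZ^{-1}]}
\ge\frac{\E[WZ^{-1}]}{\E W}\ge\frac{1}{1+(r-1)\langle X\rangle_1}\ge\frac{d+2}{d+2r}.
\]
Since $V=r(1-Z^{-1})/(r-1)$, this proves the upper bound on $m$.

For monotonicity, fix $r$ and drop the subscript. From $r\partial_rZ^{-1}=-V/Z$ and $r\partial_rV=V(1-V)$ we get, for any constant $\beta$,
\begin{equation}\label{mprime}
r\,m'(r)=\langle V(1-V)\rangle-\langle(V-m)^2\rangle\ \ge\ \langle V(1-V)-(V-\beta)^2\rangle .
\end{equation}
Regard $V$ as an increasing function of $X$. Let $x_0\in(0,1)$ be the solution of $(d+1)x_0+V(x_0)=2$, and choose $\beta:=V(x_0)\in(0,1)$. Use (\ref{stein}) with $f=(V-\beta)/Z$, for which
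\[
X(1-X)f'(X)=\frac{V(1-V)-(V-\beta)(V-X)}{Z}.
\]
Adding the resulting identity to (\ref{mprime}) gives $r\,m'(r)\ge\langle\Psi\rangle$, where
\begin{equation}
\Psi:=(1-\theta)V(1-V)+(V-\beta)\bigl[(d+1)X-1-\zeta(1-X)+\theta(V-X)-V+\beta\bigr].
\end{equation}
I claim that $\Psi\ge0$ for $0<X<1$, strictly if $X\ne x_0$. At $X=x_0$ this is clear, so let $X\ne x_0$. For fixed $X$, $\Psi$ is affine in $(\theta,\zeta)$. It is enough to check the vertex $\theta=\zeta=1$ and the opposite edge $\theta=0$ of the triangle (\ref{triangle}).

\emph{Case 1: $\theta=\zeta=1$.} Here $\Psi=(d+1)(V-\beta)(X-x_0)>0$.

\emph{Case 2: $\theta=0$ and $X<x_0$.} The smallest value occurs at $\zeta=0$. Since $X/V=Z/r$ is nondecreasing in $X$, we have $(d+1)X\le(2-\beta)V/\beta$. The square bracket is then at most $(1-\beta)(2V/\beta-1)\le(1-\beta)V/\beta$. As $0<\beta-V<\beta$,
\[
\Psi\ge V(1-V)-(1-\beta)V=V(\beta-V)>0 .
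\]

\emph{Case 3: $\theta=0$ and $X>x_0$.} The smallest value occurs at $\zeta=1$, where
\[
\Psi=V(1-V)-(V-\beta)\bigl[V-X-(d+1)(X-x_0)\bigr].
\]
Put $z:=(V-\beta)Z=\beta(X-x_0)/x_0>0$. Because $\beta<2-\beta=(d+1)x_0$, we have $z\le(d+1)(X-x_0)$. Using $Z(1-V)=1-X$,
\[
Z\Psi\ge V(1-X)-z(V-X-z)\ge V(1-X)-\tfrac14(V-X)^2>0 .
\]
The last step holds because $0\le V-X\le\min(V,1-X)$.

This proves the claim. So $m'(r)>0$, unless $X=x_0$ almost surely on $\{W>0\}$. In that event the equality in (\ref{mprime}) gives $r\,m'(r)=\beta(1-\beta)>0$ anyway. \QED

\medskip
\noindent\emph{Proof of Theorem \ref{shape}:}
Summing $\E L_{1j}[\sigma_{1j}f(X)]=0$ over $j\ge2$ gives $\E\,(Xd-1)f(X)=\E\,Wf'(X)$. Let $0<b<1$, $a=d-nb$, and $Y=aX+b(1-X)$. Then $Y=bZ$ with $r=s^2$, and differentiation of (\ref{curve}) gives
\[
\partial_bJ=\E\,(1-Xd)\varphi'(Y)=-(a-b)\,\E\frac WY,\qquad
\partial_b\eps=-\frac{(\sqrt a-\sqrt b)(\sqrt a+n\sqrt b)}{d\sqrt{ab}} .
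\]
Dividing,
\begin{equation}\label{slope}
J'(\eps)=d\,\frac{s(s+1)}{s+n}\,\Gamma(s^2).
\end{equation}
This is positive and extends continuously to $s=1$. It tends to $0$ as $s\to\infty$, because $W\le X$ and $Z\ge rX$ give $\Gamma(r)\le1/r$. Its logarithmic derivative with respect to $\ln s$ is
\[
\ell(s)=w(s)-2m(s^2),\qquad w(s):=1+\frac{s}{s+1}-\frac{s}{s+n}.
\]

If $d=2$, then $w=1$. Exchanging the two basis vectors fixes $W$ and sends $X$ to $1-X$, so $m(1)=1/2$. By Lemma~\ref{logconcave}, $\ell(s)<0$ for $s>1$.

If $d\ge3$, then $w'(s)$ has the sign of $(n-1)(n-s^2)$. For $1\le s\le\sqrt n$, Lemma~\ref{logconcave} gives
\[
\ell(s)\ge w(1)-2m(n)\ge\frac{3n+1}{2(n+1)}-\frac{4n}{3n+1}
=\frac{(n-1)^2}{2(n+1)(3n+1)}>0 .
\]
For $s\ge\sqrt n$, $w$ decreases and $m$ increases, so $\ell$ is strictly decreasing. It must become negative, since (\ref{slope}) tends to $0$. Its unique zero is $s_0$. \QED

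\medskip
\noindent\emph{Proof of Theorem \ref{main}:}
For $d=2$, (i) is contained in Theorem~\ref{shape}. For $d\ge3$, the function $\eps J'-J$ vanishes at $0$ and has derivative $\eps J''$. It therefore rises until $s=s_0$ and then falls strictly to $-J(1)<0$. It has a single zero $\eps_*$ in $(0,1)$, with $s_*>s_0>\sqrt n$, and $J(\eps)/\eps$ has its unique maximum there. This proves (i).

It follows in both cases that $\hat J$ is concave, continuously differentiable, strictly increasing on $[0,1]$, and strictly concave on $[\eps_*,1]$. Moreover $J\le\hat J$ on $[0,1]$, with equality exactly on $\{0\}\cup[\eps_*,1]$. Theorem~\ref{spike}, Jensen's inequality and Lemma~\ref{sqrt} now give
\begin{equation}\label{chain}
\ci=\int G(F_\omega)\,d\mu\le\int J(\eps(F_\omega))\,d\mu
\le\hat J\Bigl(\int\eps(F_\omega)\,d\mu\Bigr)\le\hat J(\eps(\ca)),
\end{equation}
which is (ii).

Let $\eps:=\eps(\ca)\le1$. The first inequality in (\ref{chain}) is an equality exactly when almost all effects are spiked. The last is an equality exactly when almost all outcomes have square-root dynamics. Given that, the middle one is an equality exactly when $\eps(F_\omega)$ lies almost surely in the set where $J$ touches the tangent to $\hat J$ at $\eps$. This set is $\{\eps\}$ if $\eps>\eps_*$, and $\{0,\eps_*\}$ otherwise.

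It remains to exhibit such instruments. For an orthonormal basis $\{\phi_j\}$, the $d$ operators $F_{s,\phi_j}/d$ sum to $\id$. If $\eps\ge\eps_*$, measure them with square-root dynamics, choosing $s$ by (\ref{curve}). If $\eps<\eps_*$, do this at $s=s_*$ with probability $\eps/\eps_*$, and otherwise do nothing. \QED

These last instruments have the forms proposed for pure states in \cite{BanaszekPRL} and \cite{Terashima2}. The theorem shows that the ensemble enters their design only through the single number $\eps_*$.

\section{The uniform ensemble}

For uniformly distributed pure states, $X$ has density $n(1-x)^{n-1}$. Put $q:=1-s^{-2}$. Two integrations by parts in (\ref{curve}) give
\begin{align}
J&=\ln b+(1-b)\Bigl[1+\int_0^1\frac{q\,u^d}{1-qu}\,du\Bigr]\nonumber\\
&=\ln\frac{d}{s^2+n}+\frac{s^2-1}{s^2+n}
\Bigl[1+q^{-d}\Bigl(2\ln s-\sum_{j=1}^d\frac{q^j}{j}\Bigr)\Bigr].\label{explicit}
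\end{align}
Terashima gave another expression for this quantity \cite{Terashima1}. The endpoint is the known value $I_d:=J(1)=\ln d-\sum_{j=2}^d1/j$. Equations (\ref{dictionary}), (\ref{curve}), (\ref{frontier}) and (\ref{explicit}) give the frontier sought in \cite{Barnum}. In particular, the straight line between its endpoints, discussed there as a candidate, is strictly suboptimal at every interior point in every dimension.

For this ensemble $G(F)$ equals $I_d$ minus the subentropy \cite{JRW} of $F/d$. So Theorem~\ref{spike} also says that mixtures of a pure state with $\id/d$ are the unique minimizers of subentropy at fixed R\'enyi entropy of order $1/2$. Dall'Arno and Buscemi \cite{DallArno} showed that the same states maximize it at fixed purity.

Although the straight line is never exact, it becomes a good approximation in large dimension. The following is proved in the Appendix, with $\gamma$ denoting Euler's constant.

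\begin{proposition}\label{large}
For the uniform ensemble, as $d\to\infty$, we have $I_d\to1-\gamma$ and
\[
\frac{s_*}{d}\to\frac{\gamma}{1-\gamma},\qquad
d\,(1-\eps_*)\to\frac1{\gamma^2}-1,\qquad
d\max_{0\le\eps\le1}\bigl(\hat J(\eps)-\eps I_d\bigr)\to\frac{(1-\gamma)^2}{\gamma}.
\]
\end{proposition}

By (\ref{slope}), weak spiked measurements gain information at the rate $J'(0)=2(d-1)/[d(d+1)]$, while the optimal rate $J'(\eps_*)$ exceeds $I_d$. Measuring weakly thus wastes a factor of order $d$.

\section{Collective measurements}

An observer facing many systems might hope to do better by measuring them jointly. Let $\sigma_1,\dots,\sigma_N$ be drawn independently from an invariant ensemble, and let an arbitrary instrument act on $\sigma_1\otimes\cdots\otimes\sigma_N$. Let $\ca^{(k)}$ be the operation induced on the $k$th system when the other inputs are averaged over and the other outputs are discarded.

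\begin{theorem}\label{collective}
With $\eps_k:=\eps(\ca^{(k)})$, the mutual information between the outcome and $(\sigma_1,\dots,\sigma_N)$ is at most
\[
\sum_{k=1}^N\hat J(\eps_k)\le N\hat J\Bigl(\frac1N\sum_{k=1}^N\eps_k\Bigr).
\]
Hence the frontier per system is $\hat J$ for every $N$, and separate measurements attain it.
\end{theorem}

\noindent\emph{Proof:}
We adapt the chain rule argument for the additivity of accessible information \cite{DLT}. The total information is $\sum_kI(\sigma_k:\omega\,|\,\sigma_1,\dots,\sigma_{k-1})$. Fix $\sigma_1,\dots,\sigma_{k-1}$. Feeding these states to the first $k-1$ inputs and $\id/d$ to the last $N-k$, and discarding the corresponding outputs, defines an instrument on the $k$th system. By independence, it reproduces the conditional joint law of $\sigma_k$ and $\omega$. By Theorem~\ref{main}, its information is at most $\hat J$ of its normalized disturbance. Since $\eps$ is affine in the operation, that disturbance averages over $\sigma_1,\dots,\sigma_{k-1}$ to $\eps_k$. Both inequalities follow from the concavity of $\hat J$. \QED

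\section{Spherical 2-designs and other measures of disturbance}

In the optimal instruments, the basis $\{\phi_j\}$ may be replaced by any distribution of unit vectors whose projectors average to $\id/d$. The operation $\rho\mapsto F_{s,\phi}^{1/2}\rho F_{s,\phi}^{1/2}$ is quadratic in $\proj\phi$. So if $\phi$ is drawn uniformly, or from a 2-design, the overall operation is exactly $\mathcal D_p$. Complete sets of mutually unbiased bases are such designs \cite{Barnum,KR}. This settles the reduced problem of \cite{Barnum}: for $0\le p\le d/(d+1)$, the greatest information compatible with $\mathcal D_p$ is $\hat J((d+1)p/d)$.

It also lets us change the measure of disturbance. Following Hashagen and Wolf \cite{HW}, consider any continuous convex function $\delta\ge0$ of the overall operation that vanishes at the identity and is invariant under a change of basis. Examples are the diamond distance from the identity, the worst-case infidelity, and the average Uhlmann infidelity of an invariant ensemble of mixed states.

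\begin{proposition}
The least value of $\delta$ among instruments gaining information $\ci\in[0,J(1)]$ is $\delta(\mathcal D_p)$, where $p=\eps d/(d+1)$ and $\eps\in[0,1]$ solves $\hat J(\eps)=\ci$.
\end{proposition}

\noindent\emph{Proof:}
By Theorem~\ref{main}, such an instrument has $\eps(\ca)\ge\eps$. Its average over unitary conjugations is therefore $\mathcal D_{p'}$ with $p'\ge p$, and $\delta(\ca)\ge\delta(\mathcal D_{p'})$ by convexity and invariance. The function $p\mapsto\delta(\mathcal D_p)$ is convex, nonnegative and zero at $p=0$, hence nondecreasing. This gives the lower bound, and the instruments just described attain it. \QED

\section{Conclusion}

The tradeoff between mutual information and disturbance has the same form for all unitarily invariant ensembles. Optimal measurements use spiked effects and square-root dynamics. For a qubit, one lowers the disturbance by weakening the measurement. In every higher dimension one weakens it only as far as a unique threshold, and below the threshold one measures less often. Neither continuous outcome sets nor joint measurements on independent systems do any better.

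Two questions are left open. The first is the exact class of functions $\varphi$ for which Theorem~\ref{spike} holds. It contains the admissible functions, but not all convex ones. The second is the frontier when the \emph{input} ensemble is a finite 2-design. The disturbance is then the same as for the uniform ensemble, but the information is not, and the integration by parts used here is no longer available.

\appendix
\section{The uniform ensemble in large dimension}

\noindent\emph{Proof of Proposition \ref{large}:}
Let $d\ge3$ and $\xi:=Xd$. The density of $\xi$ is $(1-1/d)(1-z/d)^{d-2}$ on $[0,d]$. It is at most $e^{-z/3}$, is at least $1/e$ on $[0,1]$, and tends pointwise to $e^{-z}$. Write $J$ as a function of $b$:
\[
j_d(b):=\E\,\varphi\bigl(b+(1-b)\xi\bigr),\qquad
j_d'(b)=\E\,(1-\xi)\ln\bigl(b+(1-b)\xi\bigr).
\]
The logarithm is bounded in modulus by $|\ln\xi|$. By dominated convergence, $I_d=j_d(0)\to\int_0^\infty z\ln z\,e^{-z}dz=1-\gamma$, and
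\begin{equation}\label{jprime}
j_d'(b)\to\int_0^\infty(1-z)\ln z\;e^{-z}dz=-1
\qquad\text{as }d\to\infty\text{ and }b\to0\text{ jointly}.
\end{equation}

We first show that $d/s_*$ is bounded. Restricting the expectation to $\xi\le1$ gives
\[
j_d''(b)=\E\frac{(1-\xi)^2}{b+(1-b)\xi}\ge\frac1{3e}.
\]
Since $j_d(1)=0$, it follows that $j_d(b)\le(1-b)\bigl(I_d-b/(6e)\bigr)$. From (\ref{spiked}) and (\ref{curve}),
\begin{equation}\label{epsb}
\eps=(1-b)\,\frac{s-1}{s+1}.
\end{equation}
The ratio $J/\eps$ is maximal at $s_*$, so it is at least $I_d$ there. Hence $b_*/(6e)\le2I_d/(s_*+1)$. On the other hand $s_*^2>n$ gives $b_*>d/(2s_*^2)$. Together these yield $d/s_*\le24e\,I_d$.

Now put $y:=d/s$. Uniformly for bounded $y$, we have $b=y^2/d+O(d^{-2})$. By (\ref{jprime}) and (\ref{epsb}),
\[
J=I_d-\frac{y^2}{d}+o(d^{-1}),\qquad
\eps=1-\frac{y^2+2y}{d}+O(d^{-2}),
\]
and therefore
\[
\frac J\eps=I_d+\frac{2(1-\gamma)y-\gamma y^2}{d}+o(d^{-1}).
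\]
The quadratic has its unique maximum $(1-\gamma)^2/\gamma$ at $y=(1-\gamma)/\gamma$. So $d/s_*$ tends to this value of $y$, and $d(1-\eps_*)\to y^2+2y=\gamma^{-2}-1$. Also $C_d:=J(\eps_*)/\eps_*$ satisfies $d(C_d-I_d)\to(1-\gamma)^2/\gamma$. Finally, $\hat J(\eps)\le\eps C_d$ with equality at $\eps_*$, so
\[
\eps_*(C_d-I_d)\le\max_{0\le\eps\le1}\bigl(\hat J(\eps)-\eps I_d\bigr)\le C_d-I_d .
\]
Since $\eps_*\to1$, the last limit follows. \QED

\end{document}
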